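\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bs}{\mathbf s}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

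\title[Simple modules with a finite-dimensional weight space]{Classification of simple modules with one finite-dimensional weight space for the $N=2$ Ramond algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple modules over the $N=2$ Ramond algebra that have at least one nonzero finite-dimensional weight space for the full Cartan subalgebra. They are the highest weight, lowest weight and cuspidal modules, together with four families having both finite- and infinite-dimensional weight spaces. For every known superconformal algebra, we show that a simple module with such a weight space is induced from a finite-dimensional Levi subalgebra, unless the Virasoro module through that weight space is almost cuspidal.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mathieu \cite{Ma}, a simple module over the Virasoro algebra with finite-dimensional weight spaces is a highest weight module, a lowest weight module or a module of the intermediate series. Mazorchuk and Zhao \cite{MZ} showed that one finite-dimensional weight space suffices. Thus no simple Virasoro module is \emph{mixed}, that is, has weight spaces of both finite and infinite dimension. The same holds for the twisted Heisenberg--Virasoro algebra \cite{LZ,SS} and for the $N=1$ Neveu--Schwarz algebra \cite{ZX}.

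Superconformal algebras were defined by Kac and van de Leur \cite{KL}. For the $N=2$ Ramond algebra $\fg$, Liu, Pei and Xia \cite{LPX} proved that a simple module with finite-dimensional $L_0$-weight spaces is a highest weight module, a lowest weight module or a subquotient of an explicit module $\cR_{a,b,c}$. Analogous results followed for the Witt superalgebras \cite{BFIK,XL} and for the contact superalgebras with $N\ne4$ \cite{CL}. Mart\'inez, Mathieu and Zelmanov \cite{MMZ} classified the cuspidal modules over all known superconformal algebras of rank at least one, and realizations of these modules are given in \cite{HL,HLW}.

For superconformal algebras, all these classifications assume that every component of the grading by degree is finite-dimensional. The Cartan subalgebra of $\fg$, however, contains $H_0$ as well as $L_0$, and its weight spaces
$$V_{\lambda,\mu}=\{v\in V\mid L_0v=\lambda v,\ H_0v=\mu v\}$$
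are smaller than those of $L_0$. We ask only that a single one of them be finite-dimensional. Mixed modules then do appear. Let $\ft=\fg_{\bar0}$. For a simple weight $\ft$-module $T$, let $\cL^\pm(T)$ be the simple $\fg$-module generated by $T$ with $G_n^\pm T=0$ for all $n$. This construction is analogous to that of the imaginary Verma modules of affine algebras \cite{Fu}, and it is used in \cite{LPX,MMZ} with $T$ of the intermediate series.

\medskip
\noindent{\bf Main Theorem} (see Theorem \ref{main}). {\it A simple $\fg$-module $V$ has a nonzero finite-dimensional weight space $V_{\lambda,\mu}$ if and only if it is one of the following:
\begin{enumerate}
\item a highest weight module or a lowest weight module;
\item a simple subquotient of some $\cR_{a,b,c}$, up to parity-change;
\item $\cL^+(T)$ or $\cL^-(T)$, where $T$ is a nontrivial simple highest or lowest weight $\ft$-module.
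\end{enumerate}
The modules in $(3)$ are exactly the simple mixed $\fg$-modules.}
\medskip

We also describe the weight multiplicities of all the other simple weight modules (Corollary \ref{support}). Most of the proof uses only the locality of the generating fields, and so applies to all known superconformal algebras. For these we obtain an analogue of the parabolic induction theorems of \cite{Fe,DMP,DG}, again assuming one finite-dimensional weight space (Theorem \ref{general}). For $N\ge3$ this is a reduction and not a full classification; see Remark \ref{open}.

Several tools are adapted from earlier work. The use of vectors killed by $L_1$ and $L_{-1}L_2$ comes from \cite{MZ}, and the differentiators come from \cite{BF}. Our locality arguments are modelled on Dong's lemma (see \cite{K}) and on the nonvanishing theorem for vertex operators in \cite{DL}. The dichotomy between injective and locally nilpotent root vectors goes back to \cite{Fe,DMP}.

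Section 2 contains definitions and the results that we quote. Section 3 describes arbitrary Virasoro modules with a finite-dimensional weight space. In Section 4 we apply this to simple modules over superconformal algebras. Section 5 treats the almost cuspidal case for $\fg$, and Section 6 completes the classification.

The ground field is $\C$, and $U(\mathfrak a)$ is the universal enveloping algebra of $\mathfrak a$. Modules over superalgebras are $\Z_2$-graded. Vectors are taken homogeneous for parity and weight. A vector or a module is \emph{trivial} if the algebra under discussion kills it.

\section{Preliminaries}

In this section we fix notation and state the known results needed later.

The algebra $\fg$ has even basis elements $L_n,H_n,C$ and odd basis elements $G_n^\pm$ ($n\in\Z$). The element $C$ is central, and
\begin{align*}
[L_m,L_n]&=(n-m)L_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}C, & [L_m,H_n]&=nH_{m+n},\\
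[H_m,H_n]&=\tfrac m3\delta_{m+n,0}C, & [L_m,G^\pm_n]&=(n-\tfrac m2)G^\pm_{m+n},\\
[H_m,G_n^\pm]&=\pm G^\pm_{m+n}, & [G_m^\pm,G_n^\pm]&=0,
\end{align*}
$$[G_m^+,G_n^-]=-2L_{m+n}+(m-n)H_{m+n}+\tfrac13(m^2-\tfrac14)\delta_{m+n,0}C.$$
Put $\Vir=\spn\{L_n,C\}$, $\ft=\spn\{L_n,H_n,C\}$ and $G^\pm=\spn\{G_n^\pm\}$. A \emph{weight module} over $\fg$ or $\ft$ is one on which $L_0,H_0,C$ act diagonalizably. The eigenvalues of $H_0$ are called \emph{charges}. A highest (lowest) weight module is generated by a weight vector killed by all basis elements of positive (negative) index, and by $G_0^+$ in the case of $\fg$.

Let $T$ be a simple weight $\ft$-module, and let $G^\pm$ act on it by zero. The module induced from $\ft\oplus G^\pm$ to $\fg$ has a unique simple quotient $\cL^\pm(T)$. Suppose that a simple weight $\fg$-module $V$ contains $v\ne0$ with $G^+v=0$. Then $V=U(G^-)U(\ft)v$. Hence $T=U(\ft)v$ is the eigenspace of largest charge, it is a simple $\ft$-module, and $V\cong\cL^+(T)$. The same holds for $G^-$, with the smallest charge.

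A weight $\Vir$-module $M=\bigoplus M_\eta$ will have its $L_0$-weights in one coset of $\Z$, with $C$ acting by a scalar. It is \emph{bounded above} (\emph{below}) if its set of weights is. A module over $\Vir$, $\ft$ or $\fg$ is \emph{cuspidal} if it is the sum of its $L_0$-eigenspaces and their dimensions are uniformly bounded. The $\ft$-module $\cA_{a,b,c}$ has a basis $v_i$ ($i\in\Z$) with
$$L_mv_i=(a+i+bm)v_{m+i},\qquad H_mv_i=cv_{m+i},\qquad Cv_i=0.$$
Its restriction to $\Vir$ is $\cA_{a,b}$. The simple $\Vir$-module $\cA'=\cA_{0,0}/\C v_0$ has weights $\Z\setminus\{0\}$.

\begin{theo}[\cite{Ma,MZ}]\label{vir}
Let $M$ be a simple weight $\Vir$-module with weights in $\lambda+\Z$ and $\dim M_\lambda<\infty$. Then $M$ is a highest weight module, a lowest weight module or a subquotient of some $\cA_{a,b}$.
\end{theo}

A cuspidal $\Vir$-module has finite length, and $C$ acts on it by zero. Write $L(z)=\sum_nL_nz^{-n}$. The coefficients of
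$$\omega_m=(z-w)^mL(z)L(w)$$
are the differentiators of Billig and Futorny.

\begin{theo}[{\cite[Corollary 3.7]{BF}}]\label{BF}
For each $k$ there is $m$ such that $\omega_m$ kills every cuspidal $\Vir$-module of length at most $k$.
\end{theo}

Call $M$ \emph{almost cuspidal} if $M/M'$ is cuspidal for a submodule $M'$ which is either trivial or a direct sum of copies of $\cA'$. If $M'\neq0$, then $M$ embeds in the product of the modules $M/K$, where $K$ runs over the maximal submodules of $M'$. These are cuspidal of bounded length. Hence every almost cuspidal module is killed by some $\omega_m$.

\begin{theo}[\cite{LZ,LPX}]\label{known}
A simple cuspidal weight $\ft$-module is a subquotient of some $\cA_{a,b,c}$. Up to parity-change, the simple cuspidal $\fg$-modules are the simple subquotients of the cuspidal modules $\cR_{a,b,c}$, $a,b,c\in\C$, of \cite[Section 4]{LPX}.
\end{theo}

The eigenspace of largest charge in $\cR_{a,b,c}$ is $\cA_{a,b-1/2,c+1}$. Therefore $\cL^+(T)$ is cuspidal whenever $T$ is.

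We now describe the class of algebras used in Section 4. Let $\fs$ be a Lie superalgebra with even elements $L_n,C$ satisfying the Virasoro relations, where $C$ is central and may be zero. Let $\fh=\C L_0\oplus\fh'$ be a finite-dimensional even abelian subalgebra such that $C\in\fh'$ and $\fh'$ commutes with all $L_n$. Define $\delta\in\fh^*$ by $\delta(L_0)=1$ and $\delta(\fh')=0$.

\begin{defi}
The algebra $\fs$ is \emph{of conformal type} if it is spanned by the coefficients of a finite set $\cF\ni L(z)$ of \emph{fields} $x(z)=\sum_{n\in\Z}x_nz^{-n}$ such that:
\begin{enumerate}
\item each field is even or odd, and $x_n$ has $\fh$-weight $\alpha_x+n\delta$ for some $\alpha_x\in\fh^*$;
\item (\emph{locality}) $(z-w)^N[x(z),y(w)]=0$ for some $N$ and all $x,y\in\cF$.
\end{enumerate}
\end{defi}

Locality holds whenever the structure constants are polynomial in the indices. So $\fg$ is of conformal type, with $\fh'=\C H_0+\C C$ and fields $L(z)$, $H(z)$, $G^\pm(z)$ and $C$. So are all the known superconformal algebras $W(n)$, $S(n;\gamma)$, $K(N)$, $K_{NS}(N)$, $CK(6)$ and $K^{(2)}(2m)$, with $\fh'$ the Cartan subalgebra of \cite[Chapter 2]{MMZ}, and their central extensions by polynomial cocycles.

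A weight $\fs$-module $V$ is one on which $\fh$ acts diagonalizably. Its \emph{layers} are the weight $\Vir$-modules $\bigoplus_{n\in\Z}V_{\nu+n\delta}$. For a simple weight $\fg$-module, the nonzero layers are the eigenspaces of $H_0$. The adjoint module $\fs$ is a finite sum of cuspidal layers, so it is killed by some $\omega_m$.

Replacing $L_n,C,\delta,x_n$ by $-L_{-n},-C,-\delta,x_{-n}$ preserves all the assumptions and exchanges ``above'' and ``below''. We call this the \emph{mirror symmetry}.

\section{Virasoro modules with a finite-dimensional weight space}

In this section $M$ is a weight $\Vir$-module, not necessarily simple, with weights in $\lambda+\Z$ and $\dim M_\lambda<\infty$.

A vector is \emph{smooth} if it is killed by $L_n$ for all $n\gg0$, and \emph{cosmooth} if it is killed by $L_n$ for all $n\ll0$. The smooth vectors form a submodule, and so do the cosmooth ones. A vector killed by $L_k$ and $L_{k+1}$ for some $k\ge1$ is smooth, since these elements generate all $L_n$ with $n\gg0$.

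\begin{lemm}\label{smooth}
The submodule $S$ of smooth vectors is bounded above, and $M/S$ has no nonzero smooth vector.
\end{lemm}

\begin{proof}
Let $0\ne y\in S$. A simple quotient of $U(\Vir)y$ consists of smooth vectors, so it is a highest weight module by Theorem \ref{vir}. It therefore suffices to bound the highest weights of the simple subquotients of $S$.

Let $v$ be a highest weight vector of weight $\lambda+n$, with $n\ge2$. If $L_{-n}v=0$, then repeated application of $L_1$ gives $L_{-2}v=L_{-1}v=0$, so $v$ is trivial. Thus each nontrivial simple subquotient of highest weight $\lambda+n$, $n\geq 2$, has the weight $\lambda$. There are at most $\dim M_\lambda$ non-isomorphic subquotients of this kind. Hence $S$ is bounded above.

If $y$ is smooth in $M/S$, the same argument shows that $U(\Vir)y$ is bounded above modulo $S$. It is then bounded above, and so $y\in S$.
\end{proof}

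\begin{lemm}\label{calc}
Let $v\in M_{\lambda-1}$ satisfy $L_1v=L_{-1}L_2v=0$, and put $y=L_2v$.
\begin{enumerate}
\item If $\lambda\ne0,1$, then $v$ is smooth.
\item If $\lambda=0$ and $L_1L_{-2}y=0$, then $U(\Vir)y$ is zero or isomorphic to $\cA'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $e_n=L_nv$ for $n\ge1$. Then $e_1=0$ and $L_1e_n=(n-1)e_{n+1}$. Induction on $n$, using $[L_{-1},L_1]=2L_0$, gives
\begin{equation}\label{down}
L_{-1}e_n=(n-1+2\lambda)e_{n-1}\qquad(n\ge2).
\end{equation}
For $m,n\ge1$ put $d(m,n)=L_me_n-(n-1)e_{m+n}$. Then $d(m,n)=d(n,m)$ and $d(1,n)=0$. For $m,n\ge2$, formula \eqref{down} gives
\begin{equation}\label{defect}
L_{-1}d(m,n)=(m+1)d(m-1,n)+(n-1+2\lambda)d(m,n-1)-2\lambda e_{m+n-1}.
\end{equation}
Exchanging $m$ and $n$ and subtracting, we get
$$(2-2\lambda)\big(d(m-1,n)-d(m,n-1)\big)=0.$$
As $\lambda\ne1$, the vector $d(m,n)$ depends only on $m+n$, so $d=0$. Now \eqref{defect} gives $\lambda e_k=0$ for $k\ge3$. This proves (1).

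For (2), put $f_i=L_{i-1}y$ for $i\in\Z$, so that $f_0=0$ and $f_1=y$. Since $d=0$, we have $f_i=e_{i+1}$ for $i\ge0$. Hence $L_1f_i=if_{i+1}$ for $i\ge0$. The vector $y$ satisfies the mirror image of the hypotheses on $v$, so the mirror image of \eqref{down} gives the same formula for $i<0$.

Let $C$ act by $\kappa$, and put $D(m,n)=L_mf_{n+1}-(n+1)f_{m+n+1}$ for $m,n\in\Z$. Then $D(0,n)=0$, $D(m,n)-D(n,m)\in\kappa\C f_1$, and
$$L_1D(m,n)=(m-1)D(m+1,n)+(n+1)D(m,n+1).$$
Exchanging $m$ and $n$ and subtracting, we see that $D(m+1,n)-D(m,n+1)$ lies in $\kappa(\C f_1+\C f_2)$. Hence so does every $D(m,n)$. Thus the $f_i$ span a cuspidal submodule. If it is nonzero, then $\kappa=0$. Consequently $D=0$, and $v_i\mapsto f_i$ is an isomorphism from $\cA'$ onto this submodule.
\end{proof}

\begin{prop}\label{filt}
Suppose that $\lambda\ne1$. Let $A$ be the sum of the submodules of $M$ isomorphic to $\cA'$. Let $S/A$ be the module of smooth vectors of $M/A$, and let $S'/S$ be the module of cosmooth vectors of $M/S$. Then $S/A$ is bounded above, $S'/S$ is bounded below, and $M/S'$ is cuspidal.
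\end{prop}

\begin{proof}
The first two assertions are Lemma \ref{smooth} and its mirror image. The operators $L_1$, $L_{-1}L_2$ and $L_1L_{-2}L_2$ map $M_{\lambda-1}$ into $M_\lambda$, so their common kernel has finite codimension. By Lemma \ref{calc}, this kernel lies in $S$. Hence
$$p=\dim(M/S)_{\lambda-1}+\dim(M/S)_\lambda<\infty.$$
Since $M/S$ has no nonzero smooth vector, $L_k\oplus L_{k+1}$ is injective on $(M/S)_{\lambda-1-k}$ for $k\ge1$. So these spaces have dimension at most $p$. Likewise $M/S'$ has no nonzero cosmooth vector. Hence $L_{-k}\oplus L_{-k-1}$ is injective on $(M/S')_{\lambda+k}$ for $k\geq 1$, and these spaces also have dimension at most $p$.
\end{proof}

\section{Layers of simple weight modules}

In this section $\fs$ is of conformal type, $\cU=U(\fs)$, and $V$ is a simple weight $\fs$-module. We determine the possible shapes of a layer with a finite-dimensional weight space. The terms smooth, cosmooth and trivial refer to $\Vir$.

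A \emph{word} is a product $u(\bs)=x^1(s_1)\cdots x^k(s_k)$ of fields. The coefficients of words span $\cU$. By locality, for each field $x$,
\begin{equation}\label{local}
P(z)[x(z),u(\bs)]=0,\qquad P(z)=\prod_i(z-s_i)^N.
\end{equation}
Divide \eqref{local} by the highest or the lowest term of $P(z)$ and compare coefficients. We find that for each $u\in\cU_\gamma$ there are an integer $J$ and elements $u_j\in\cU_{\gamma+j\delta}$ such that
\begin{equation}\label{shift}
[x_n,u]=\sum_{j=1}^J[x_{n-j},u_j]=\sum_{j=1}^J[x_{n+j},u_{-j}]\qquad(n\in\Z).
\end{equation}

\begin{lemm}\label{noquot}
Suppose that $V$ contains a nontrivial smooth vector $v$. Then no layer of $V$ has a nonzero $\Vir$-quotient which is bounded below or is killed by some $\omega_m$.
\end{lemm}

\begin{proof}
Choose $p\ne0$ with $L_pv\ne0$. Then $V=\cU L_pv$. Let $\bar M$ be a quotient of a layer $M$.

Assume first that $\bar M$ is bounded below. Let $v'$ be any smooth vector. The second form of \eqref{shift} gives
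$$uL_nv'=L_nuv'-\sum_{j=1}^J\big(L_{n+j}u_{-j}v'-u_{-j}L_{n+j}v'\big).$$
Since $L_nv'=0$ for $n\gg0$, downward induction on $n$, for all $u$ at once, shows that
\begin{equation}\label{push}
\cU_\gamma L_nv'\subset\sum_{j\ge0}\Vir\cdot\cU_{\gamma-j\delta}v'\qquad(n\in\Z).
\end{equation}
Fix $\gamma$ such that $\cU_\gamma L_pv$ is a weight space of $M$. Take $v'=L_{-q}v$ and $n=p+q$, with $q\gg0$. Then $L_nv'=-(p+2q)L_pv$, and all the spaces $\cU_{\gamma-j\delta}v'$ have zero image in $\bar M$. By \eqref{push}, so does $\cU_\gamma L_pv$. Hence $\bar M=0$.

Assume now that $\omega_m\bar M=0$. Let $u(\bs)$ be a word whose coefficients map the layer of $v$ into $M$. By \eqref{local}, in $\bar M$ we have
$$(z-w)^mP(z)\,L(w)u(\bs)L(z)v=(z-w)^mP(z)\,L(w)L(z)u(\bs)v=0.$$
The series $L(z)v$ has only finitely many negative powers of $z$. The constant term in $z$ of $(z-w)^mP(z)$ is a monomial in $w$ and the $s_i$, so it is invertible. We may therefore cancel this factor and obtain $L(w)u(\bs)L(z)v=0$ in $\bar M$. Thus $\bar M$ is trivial. In particular it is bounded below, so it is zero.
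\end{proof}

\begin{lemm}\label{points}
Suppose that some $\omega_m$ kills a nonzero vector of $V$. Then every smooth or cosmooth vector in a $\Vir$-subquotient of $V$ is trivial.
\end{lemm}

\begin{proof}
Put $\Delta_k=\prod_{0\le i<j\le k}(z_i-z_j)$ and
$$Y_k=\{y\in V\mid \Delta_k^m\,L(z_0)\cdots L(z_k)y=0\text{ for some }m\}.$$
Then $0\ne Y_1\subset Y_2\subset\cdots$. For $x\in\fs$ and $y\in Y_k$ we have
$$L(z_0)\cdots L(z_{k+1})xy=\sum_{I\subset\{0,\dots,k+1\}}\Big(\prod_{i\in I}\ad L(z_i)\Big)(x)\ \prod_{i\notin I}L(z_i)\,y.$$
A power of $\Delta_{k+1}$ kills the terms with $|I|\le1$, because $y\in Y_k$. It also kills the terms with $|I|\ge2$, because some $\omega_m$ kills the adjoint module. Hence $\fs Y_k\subset Y_{k+1}$, and $V=\bigcup_kY_k$.

Let $y\in Y_k$ have a smooth image $\bar y$ in a subquotient. Then $L(z_0)\cdots L(z_k)\bar y$ is an iterated Laurent series. Such series form a vector space over the field $\C((z_0))\cdots((z_k))$, so we may cancel $\Delta_k^m$. Thus every product of $k+1$ of the $L_n$ kills $\bar y$. Since $\Vir$ is perfect, $\bar y$ is trivial. The cosmooth case follows by mirror symmetry.
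\end{proof}

\begin{prop}\label{tri}
Let $M$ be a layer of $V$ with $\dim M_\lambda<\infty$ for some $\lambda$ in its coset of weights. Then $M$ is bounded above, bounded below or almost cuspidal. If $V$ contains a nontrivial smooth vector, then $M$ is bounded above.
\end{prop}

\begin{proof}
By mirror symmetry we may assume $\lambda\ne1$ in the first assertion. Let $A\subset S\subset S'$ be as in Proposition \ref{filt}.

\smallskip
\noindent{\bf Case 1.} $A\ne0$, or $M$ contains a nonzero trivial vector.

By Lemma \ref{points}, the modules $S/A$ and $S'/S$ are trivial. As $M/S$ has no nonzero smooth vector, $S'=S$. If $\lambda=0$, then $S/A$ is finite-dimensional, so $M/A$ is cuspidal. If $\lambda\ne0$, then $A$ is cuspidal, so $\dim M_\eta$ is bounded for $\eta\ne0$. The trivial vectors of $M$ form the common kernel of $L_{\pm1}$ and $L_{\pm2}$ on $M_0$, which then has finite codimension in $M_0$. The quotient by them is cuspidal. In both cases $M$ is almost cuspidal.

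\smallskip
\noindent{\bf Case 2.} $A=0$, and $M$ has no nonzero trivial vector.

Some $\omega_m$ kills $M/S'$. If $S\ne0$, Lemma \ref{noquot} gives first $M=S'$ and then $M=S$. If $S=0\ne S'$, its mirror image gives $M=S'$. If $S'=0$, then $M$ is cuspidal.

\smallskip
The last assertion follows from the first and Lemma \ref{noquot}.
\end{proof}

Next we study a nonzero layer $M$ that is bounded above. Fix a nonzero vector $v$ of maximal weight in $M$, and put
$$\cF_1=\{x\in\cF\mid x(z)v\ne0\},\qquad \cF_2=\{x\in\cF\mid x_nv\ne0\text{ for infinitely many }n>0\}.$$

\begin{lemm}\label{sep}
Let $0\ne y\in V$. If $x\in\cF_1$, then $x(z)y\ne0$. If $x\in\cF_2$, then $x_ny\ne0$ for infinitely many $n>0$. Consequently there is no relation
$$\sum_{x\in\cF_1}k_x\alpha_x\in\Q\delta,\qquad k_x\in\Q_{\ge0},$$
in which $k_x>0$ for some $x\in\cF_2$.
\end{lemm}

\begin{proof}
Write $v=uy$ with $u\in\cU_\gamma$. For $j>0$, the vector $u_jy$ lies in $M$ above the weight of $v$, so it is zero. The first form of \eqref{shift} therefore gives
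$$x_nv\in\sum_{j=0}^J\cU\,x_{n-j}y\qquad(n\in\Z).$$
This proves the first two assertions.

Given a relation as above, clear denominators so that the $k_x$ are integers and the sum lies in $\Z\delta$. Apply to $v$, one after another, suitable coefficients of the fields $x$, taking each field $k_x$ times and ending with a field in $\cF_2$. This produces nonzero vectors of arbitrarily large weight in $M$, a contradiction.
\end{proof}

Let $\Gamma$ be the $\Q$-span of $\delta$ and the $\alpha_x$. Let $\varphi,\ell\colon\Gamma\to\Q$ be linear maps with $\varphi(\delta)=0$ and $\ell(\delta)=\pm1$. Using subscripts to denote sums of weight spaces, put
$$\fl=\fs_{\varphi=\ell=0},\qquad \fn=\fs_{\varphi>0}\oplus\fs_{\varphi=0,\,\ell>0},\qquad \fp=\fl\oplus\fn.$$
The Levi subalgebra $\fl$ is finite-dimensional, since each field contributes at most one coefficient to it. For a simple weight $\fl$-module $E$ with $\fn E=0$, the module induced from $\fp$ has a unique simple quotient $\cL(\fp,E)$.

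\begin{theo}\label{general}
Let $\fs$ be of conformal type, and let $V$ be a simple weight $\fs$-module with $0<\dim V_\nu<\infty$ for some $\nu$. Then at least one of the following holds:
\begin{enumerate}
\item the layer containing $V_\nu$ is almost cuspidal;
\item $V\cong\cL(\fp,E)$ for some $\varphi,\ell$ and some simple weight module $E$ with finite-dimensional weight spaces over the finite-dimensional Lie superalgebra $\fl$.
\end{enumerate}
If all weight spaces of $V$ are finite-dimensional, then either all layers are cuspidal, or $(2)$ holds with $\varphi=0$.
\end{theo}

\begin{proof}
By Proposition \ref{tri} and mirror symmetry, we may assume that the layer $M$ containing $V_\nu$ is bounded above. Let $v,\cF_1,\cF_2$ be as above.

\smallskip
\noindent{\bf Step 1.} \emph{Choice of $\varphi$.}
By Lemma \ref{sep} and Farkas' lemma, there is $\varphi$ such that $\varphi(\delta)=0$, $\varphi(\alpha_x)\le0$ for $x\in\cF_1$, and $\varphi(\alpha_x)<0$ for $x\in\cF_2$. If $\cF_2$ is empty, we take $\varphi=0$. Then $\fs_{\varphi>0}v=0$. Put $\fs'=\fs_{\varphi=0}$. By the PBW theorem, $V'=U(\fs')v$ is the top component of $V$ in the grading by $\varphi$. It is a simple $\fs'$-module containing $M$.

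For each field $x$ of $\fs'$, we have $x_nv=0$ for $n\gg0$. Taking commutators, we see that every vector of $V'$ has the same property.

\smallskip
\noindent{\bf Step 2.} \emph{Choice of $\ell$.}
Let $e\in\fs'$ be even of weight $\gamma\notin\Q_{\le0}\delta$, and let $a\in\fs'$. If $\gamma\notin\Q\delta$, then $(\ad e)^ja=0$ for $j\gg0$. If $\gamma\in\Q_{>0}\delta$, then $(\ad e)^ja$ kills any given vector of $V'$ for $j\gg0$. In both cases the formula
$$e^kay=\sum_j\binom kj\big((\ad e)^ja\big)e^{k-j}y$$
shows that the vectors of $V'$ killed by a power of $e$ form a submodule. So $e$ is injective or locally nilpotent on $V'$. The same holds for odd $e$, since $e^2=\frac12[e,e]$. If $\gamma\in\Q_{>0}\delta$, then $e$ is locally nilpotent, because $M$ is bounded above.

Consider the fields $x$ of $\fs'$ with $\alpha_x\notin\Q\delta$ that have an injective coefficient. For each of them, let $\gamma_x$ be the weight of the injective coefficient of largest index. Then $\delta$ is not a nonnegative rational combination of the $\gamma_x$. Otherwise a product of injective operators would raise the weight of $v$ inside $M$. By Farkas' lemma there is $\ell$ with $\ell(\delta)=1$ and $\ell(\gamma_x)\le0$ for all these $x$.

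Every coefficient $x_n\in\fs'_{\ell>0}$ is now locally nilpotent on $V'$, and all but finitely many of them kill $v$. Order the PBW monomials so that the coefficients killing $v$ are on the right. It follows that $U(\fs'_{\ell>0})v$ is finite-dimensional. A vector $v'$ of maximal $\ell$-degree in this space is killed by $\fn$. Hence $V\cong\cL(\fp,E)$ with $E=U(\fl)v'$.

\smallskip
\noindent{\bf Step 3.} \emph{Multiplicities of $E$.}
Each weight space $U(\fl)_\gamma$ is a finitely generated right $U(\fl)_0$-module. This follows from Dickson's lemma applied to the monomials of the symmetric superalgebra of $\fl$. Since $U(\fl)_0V_\nu\subset V_\nu$, the module $U(\fl)V_\nu$ has finite-dimensional weight spaces. Now
$$V'=U(\fs'_{\ell<0})\,U(\fs'_{\ell>0})\,U(\fl)V_\nu,$$
and $E$ is the top component of $V'$ in the grading by $\ell$. So $E=U(\fs'_{\ell>0})_d\,U(\fl)V_\nu$ for one $\ell$-degree $d$. The space $U(\fs'_{\ell>0})_d$ is finite-dimensional. This proves (2).

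\smallskip
Finally, suppose that all weight spaces of $V$ are finite-dimensional and that some layer $M$ is not cuspidal. Then $M$ is not almost cuspidal, so we may assume that it is bounded above. It contains a nontrivial smooth vector. By Proposition \ref{tri}, all layers are bounded above. Hence $\cF_2$ is empty and $\varphi=0$.
\end{proof}

\section{Almost cuspidal layers of $\fg$-modules}

In this section we show that, for $\fg$, one almost cuspidal layer controls the whole module. Let $V$ be a simple weight $\fg$-module. Let $M$ be a nonzero almost cuspidal layer of charge $\mu$. The letters $a$ and $b$ stand for $L$ or $H$. The integer $N$ will be increased finitely many times.

\begin{lemm}\label{dong}
Suppose that $(z-w)^ma(z)b(w)M=0$. Let $c(\bs)$ be an even word whose coefficients preserve $M$. Then there is $N$ such that
$$\prod_i(w-s_i)^N\,[a_n,c(\bs)]\,b(w)M=0\qquad(n\in\Z).$$
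\end{lemm}

\begin{proof}
Write $c=c(\bs)$. Taking the commutator with $c$ gives, on $M$,
$$(z-w)^m\big([a(z),c]\,b(w)+a(z)[b(w),c]\big)=0.$$
Let $P$ be as in \eqref{local}. Multiplication by $P(w)$ kills the second term. So the series $P(w)[a(z),c]b(w)$, acting on $M$, is killed by $(z-w)^m$. It is also killed by $P(z)$. Since $P(w)\equiv P(z)$ modulo $z-w$, it is killed by $P(w)^m$.
\end{proof}

\begin{lemm}\label{Glocal}
If $\mu\ne1$, there is $K$ such that $(t-w)^KG^+(t)b(w)M=0$ for $b=L,H$.
\end{lemm}

\begin{proof}
Put $\theta_s=s\,\partial/\partial s$. Since $[L_n,H(s)]=-s^n(\theta_s+n)H(s)$, we have
$$H(s)=[L_0,H(s)]-s^{-1}[L_1,H(s)].$$
Some $\omega_m$ kills $M$. By Lemma \ref{dong} with $a=b=L$, a power of $s-w$ kills $H(s)L(w)M$. By locality, a power of $s-w$ kills $L(s)H(w)M$. Applying Lemma \ref{dong} again, with $a=L$ and $b=H$, we obtain
\begin{equation}\label{ab}
(z-w)^Na(z)b(w)M=0\qquad\text{for all }a,b\in\{L,H\}.
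\end{equation}

Next let $c=G^-(s)G^+(t)$. Then
$$[L_0,c]=-(\theta_s+\theta_t)c,\qquad [L_1,c]=-\big(s\theta_s+t\theta_t+\tfrac32(s+t)\big)c,\qquad [H_1,c]=(t-s)c.$$
These formulas give the identity
$$2s\,c=s[L_0,c]-[L_1,c]-(\theta_t+\tfrac12)[H_1,c].$$
If a polynomial kills a series, then its square kills the derivatives of that series. So Lemma \ref{dong} and \eqref{ab} yield
\begin{equation}\label{two}
(s-w)^N(t-w)^NG^-(s)G^+(t)b(w)M=0.
\end{equation}

We now remove the factor $(s-w)^N$. Fix $v\in M$, and put
$$\Psi=(t-w)^NG^-(s)G^+(t)b(w)v,\qquad \delta(z,t)=\sum_nt^nz^{-n}.$$
Then $(s-w)^N\Psi=0$ by \eqref{two}. Moreover $H(z)\Psi=\delta(z,t)\Psi+\Theta(z)$, where
$$\Theta(z)=-\delta(z,s)\Psi+(t-w)^NG^-(s)G^+(t)H(z)b(w)v.$$
By \eqref{ab} and \eqref{two}, we have $(z-w)^N\Theta(z)=0$. The coefficients of $\Psi$ lie in $M$, so the coefficient of $z^0$ in $\Theta(z)$ is $(\mu-1)\Psi$. For the same reason, \eqref{ab} gives
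$$(z-z')^NH(z)H(z')\Psi=0.$$
Multiply this by $(z'-w)^N$, which kills $\Theta(z')$, and take the coefficient of $(z')^0$. The result is $(z-t)^N(t-w)^NH(z)\Psi=0$. As $(z-t)\delta(z,t)=0$, it follows that
$$(z-t)^N(t-w)^N\Theta(z)=0.$$
Together with $(z-w)^N\Theta(z)=0$, this gives $(t-w)^{3N}\Theta(z)=0$. Since $\mu\ne1$, we conclude that $(t-w)^{3N}\Psi=0$.

Put $K=4N$. We have shown that each coefficient $y$ of $(t-w)^KG^+(t)b(w)v$ is killed by $G^-$. Hence $U(\fg)y=U(G^+)U(\ft)y$ has only charges in $\mu+1+\Z_{\ge0}$, and so it does not meet $M$. By simplicity, $y=0$.
\end{proof}

\begin{prop}\label{cusp}
Suppose that $\dim M_\lambda<\infty$ for some $\lambda$ in the coset of weights of $M$, and that $\ft M\ne0$. Then $V$ is cuspidal.
\end{prop}

\begin{proof}
The automorphism $H_n\mapsto-H_n$, $G_n^\pm\mapsto G_n^\mp$ changes the sign of $\mu$. So we may assume that $\mu\ne1$. Note that $C$ acts by zero, since $M$ is almost cuspidal.

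\smallskip
\noindent{\bf Claim.} There is a $\ft$-submodule $B\subset M$ such that $\ft B\ne0$ and $\dim B_\eta$ is bounded for $\eta\ne0$.

If $B=M$ fails, then $M$ contains infinitely many independent copies of $\cA'$. Hence $\lambda=0$ and $\dim M_{-1}=\infty$. We can therefore choose $0\ne v\in M_{-1}$ killed by
$$L_1,\quad H_1,\quad L_{-1}L_2,\quad H_{-1}L_2,\quad L_1L_{-2}L_2.$$
By Lemma \ref{points}, $v$ is not smooth, so $y=L_2v\ne0$. By Lemma \ref{calc}, $B=U(\Vir)y$ is isomorphic to $\cA'$. From $L_1v=H_1v=0$ we get $H_nv=0$ for $n\ge1$, and hence $H_ny=0$ for $n\ge1$. From $L_{-1}y=H_{-1}y=0$ we get $H_ny=0$ for $n\le-1$. Finally $H_0y=[L_{-1},H_1]y=0$. So all $H_n$ kill $B$, and the claim follows.

\smallskip
By Lemma \ref{Glocal}, for $v\in B$ and $d\in\Z$, the function $r\mapsto G_r^+b_{d-r}v$ is a polynomial of degree less than $K$. It is determined by its values at $0,\dots,K-1$. The $G_r^+$ anticommute, so this can be applied to each factor of a product. We obtain
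\begin{equation}\label{window}
(G^+)^k\,\ft B=\sum_{0\le r_1<\dots<r_k<K}G^+_{r_1}\cdots G^+_{r_k}\,\ft B.
\end{equation}
This space is zero for $k>K$. Let $k\ge0$ be maximal with $T=(G^+)^k\ft B\ne0$. Then $T$ is a $\ft$-submodule killed by $G^+$. Hence $T$ is simple and $V\cong\cL^+(T)$.

By \eqref{window}, the weight multiplicities of $T$ are bounded outside a finite set of weights. Suppose that one weight space of $T$ is infinite-dimensional. Then, for large $n$, it contains a nonzero vector killed by $L_{\pm n}$, $L_{\pm(n+1)}$ and $H_n$. These elements generate $\ft$, so $T$ is one-dimensional, a contradiction. Thus $T$ is cuspidal, and so is $V\cong\cL^+(T)$.
\end{proof}

\section{Simple modules with a finite-dimensional weight space}

In this section we complete the classification for $\fg$. We begin with the multiplicities of the additional modules.

\begin{prop}\label{mixed}
Let $T$ be a nontrivial simple highest or lowest weight $\ft$-module of charge $\mu$, with $L_0$-weights in $\lambda+\Z$, and let $V=\cL^\pm(T)$. Then the layer of charge $\mu$ has finite-dimensional weight spaces, whereas
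$$\dim V_{\lambda+n,\,\mu\mp k}=\infty\qquad(n\in\Z,\ k\ge1).$$
\end{prop}

\begin{proof}
The layer of charge $\mu$ is $T$, which gives the first assertion. The four cases are symmetric, so let $V=\cL^+(T)$, and let $v\in T$ be a highest weight vector.

Suppose that $G_s^-v=0$ for all $s\gg0$. Then for $n\ne0$ and $s\gg0$,
$$0=[G^+_{n-s},G_s^-]v=\big(-2L_n+(n-2s)H_n\big)v.$$
Hence $L_nv=H_nv=0$ for all $n\neq 0$, and $T$ is trivial. This contradiction shows that $G^-(z)\in\cF_2$. By Lemma \ref{sep} and induction on $k$, the layer of charge $\mu-k$ is nonzero and not bounded above for every $k\ge1$.

The elements $L_n$ generate $\ft$ as an ideal, so $\Vir$ acts nontrivially on $T$. Thus $V$ contains a nontrivial smooth vector. By Proposition \ref{tri}, none of these layers has a finite-dimensional weight space.
\end{proof}

We can now prove the main result. The finite-dimensional weight space is allowed to be zero, provided that its layer is not.

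\begin{theo}\label{main}
Let $V$ be a simple weight $\fg$-module. Suppose that $\dim V_{\lambda,\mu}<\infty$ and that $V_{\lambda+n,\mu}\ne0$ for some $n\in\Z$. Then $V$ is one of the following:
\begin{enumerate}
\item a highest weight module or a lowest weight module;
\item a simple subquotient of $\cR_{a,b,c}$ for some $a,b,c\in\C$, up to parity-change;
\item $\cL^+(T)$ or $\cL^-(T)$, for a nontrivial simple highest or lowest weight $\ft$-module $T$.
\end{enumerate}
Conversely, each of these modules has a nonzero finite-dimensional weight space. Those in $(3)$, and only those, also have an infinite-dimensional one.
\end{theo}

\begin{proof}
Let $M$ be the layer of charge $\mu$. If $M$ is neither bounded above nor bounded below, then it is almost cuspidal by Proposition \ref{tri}, and $\ft M\ne0$. Proposition \ref{cusp} and Theorem \ref{known} then give (2).

By symmetry, it remains to treat the case where $M$ is bounded above. Let $v,\cF_1,\cF_2$ be as in Lemma \ref{sep}. Then $L_nv=H_nv=0$ for $n>0$.

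\smallskip
\noindent{\bf Case 1.} Neither $G^+(z)$ nor $G^-(z)$ belongs to $\cF_2$.

Let $\fg_+$ be the span of the basis elements of positive index. All but finitely many of them kill $v$, and the exceptions are odd. By the PBW theorem, $U(\fg_+)v$ is finite-dimensional. A vector $v'$ of maximal $L_0$-weight in it is killed by $\fg_+$. Either $v'$ or $G_0^+v'$ is a highest weight vector, so (1) holds.

\smallskip
\noindent{\bf Case 2.} $G^-(z)\in\cF_2$. (The case $G^+(z)\in\cF_2$ is symmetric.)

The weights $\alpha_{G^+}$ and $\alpha_{G^-}$ add up to zero. So $G^+(z)\notin\cF_1$ by Lemma \ref{sep}, that is, $G^+v=0$. Hence $M$ is a simple $\ft$-module with highest weight vector $v$, and $V\cong\cL^+(M)$. The module $M$ is nontrivial, since otherwise $V$ would be trivial. So (3) holds.

\smallskip
The modules in (1) and (2) have finite-dimensional $L_0$-weight spaces. The remaining assertions follow from Proposition \ref{mixed}.
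\end{proof}

A simple module with a nonzero finite-dimensional space $V_{\lambda,\mu}$ contains a common eigenvector of $L_0$, $H_0$ and $C$, so it is a weight module. Thus Theorem \ref{main} contains the Main Theorem of the introduction. Note also that the four families in (3) are pairwise disjoint and that $\cL^\pm(T)$ determines $T$. Indeed, $T$ is the only nonzero layer with finite-dimensional weight spaces, and the sign records on which side of it the other layers lie.

\begin{coro}\label{support}
Let $V$ be a simple weight $\fg$-module not listed in Theorem \ref{main}. Then its set of weights is $(\lambda+\Z)\times I$, where $I$ is an interval in a coset of $\Z$, and all its weight spaces are infinite-dimensional. The interval $I$ has a largest (smallest) element if and only if $V$ is of the form $\cL^+(T)$ (respectively $\cL^-(T)$).
\end{coro}

\begin{proof}
If a layer is zero, the layers on either side of it add up to a submodule. So the charges form an interval $I$. By Theorem \ref{main}, no nonzero layer has a finite-dimensional weight space. The last assertion follows from the description of $\cL^\pm(T)$ in Section 2.
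\end{proof}

\begin{coro}\label{eta}
Let $V$ be a simple $\fg$-module. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $V$ is a weight module and all the spaces $V_{\lambda,\mu}$ are finite-dimensional;
\item[(b)] for some $\eta\in\Q$, the operator $L_0+\eta H_0$ has a nonzero finite-dimensional eigenspace.
\end{enumerate}
Then $V$ is a highest weight module, a lowest weight module or a cuspidal module.
\end{coro}

\begin{proof}
Under (a), this is immediate from Theorem \ref{main}. Under (b), the given eigenspace contains a common eigenvector of $L_0,H_0,C$, of weight $(\lambda,\mu)$ say. So Theorem \ref{main} applies. Write $\eta=p/q$. The eigenspace contains $V_{\lambda+jp,\,\mu-jq}$ for all $j\in\Z$. By Proposition \ref{mixed}, this excludes the modules in (3).
\end{proof}

\begin{rema}\label{open}
The case $\eta=0$ of Corollary \ref{eta}(b) already contains the main theorem of \cite{LPX}. For a general superconformal algebra, we have not determined the modules in alternative (1) of Theorem \ref{general}. In particular, we do not prove that one nontrivial almost cuspidal layer with a finite-dimensional weight space forces all layers to be cuspidal. Proposition \ref{cusp} proves this for $\fg$, by a computation that uses the particular relations of the $N=2$ algebra.
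\end{rema}

\end{document}
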